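\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
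\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\begin{document}
\title{Phase Retrieval from Few Gabor and Group Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase retrieval asks for a signal to be recovered from the moduli of its frame
coefficients. Guarantees of optimal order are well known for independent Gaussian
vectors. In applications, however, the frame is often the orbit of a single generator
under a group, such as the group of time-frequency shifts. We prove a central limit
theorem for the coefficients of such an orbit. It holds for all signals simultaneously,
whenever the group acts irreducibly and the generator is a Gaussian random vector.
We deduce that for every irreducible group in sufficiently large dimension $N$, PhaseLift
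stably recovers all signals from $CN$ randomly selected elements of the orbit. Likewise,
$Ck\log(ed/k)$ elements stably determine all signals which are $k$-sparse in a dictionary
of size $d$. The constants are absolute, and neither order can be improved.
\end{abstract}

\maketitle

\section{Introduction}

In diffraction imaging, audio processing and quantum tomography, a detector records the
intensities of linear measurements and loses their phases. For measurement vectors
$F=(f_i)_{i=1}^m$ in $\C^N$ and $\bT=\{c\in\C:\abs c=1\}$, the data are described by
$$\cM_F:\C^N/\bT\to\R_+^m,\qquad \cM_F(x)=\big(\abs{\sprod{x,f_i}}^2\big)_{i=1}^m .$$
For any given type of measurements, one would like to answer three questions.
\begin{itemize}
\item Stability: Is $\cM_F$ injective, with a quantitative bound that does not
deteriorate as $N$ grows?
\item Number of measurements: Can $m$ be taken proportional to $N$, and much smaller
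if the signal is sparse?
\item Algorithms: Does an efficient method recover every signal from this many noisy
measurements?
\end{itemize}
For independent Gaussian vectors the answers are well known. In particular, the convex
program PhaseLift \cite{CSV} stably recovers all signals from $O(N)$ measurements
\cite{CL}; for sparse signals see \cite{EM}. We consider the case where all $f_i$ are
taken from the orbit of one generator $g$ under an irreducible group of unitary matrices.
The main example is a Gabor frame, which consists of the $N^2$ time-frequency shifts of $g$.

Bojarovska and Flinth \cite{BF} showed that the full Gabor frame of a random generator
allows phase retrieval. For prime $N$, they also found $O(k^3)$ Gabor measurements which
determine all $k$-sparse signals. They left open the robustness of recovery from fewer than
$N^2$ measurements. Pfander and Salanevich \cite{PS} gave a robust algorithm using
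$O(N\log N)$ measurements with time-frequency structure. Their vectors do not form a Gabor
frame, and their guarantee concerns one signal fixed in advance; they name uniform recovery
as a main open direction. Bendory, Cheng and Edidin \cite{BCE} determine \emph{generic}
signals from $O(N)$ Gabor measurements, and propose to study the same problem for orbits of
compact groups. Further quantitative results for Gabor frames are in \cite{AW,Li1}.
For the related model of coded diffraction patterns with independent masks, PhaseLift was
recently shown to succeed with $O(N\log N)$ measurements \cite{HL}.

For other groups, even the existence of an orbit which allows phase retrieval has been
studied one class at a time. It is known for projective representations of finite abelian
groups \cite{LJBCH}, for affine groups over prime fields \cite{BFO,Li2}, and for certain
$p$-groups \cite{FO}. Guarantees for PhaseLift, with a logarithmic loss, were obtained for
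the Clifford group \cite{KZG}. They rest on higher moment formulas which are special to
that group.

In this paper we treat all irreducible groups at once. Let $N$ exceed an absolute constant,
let $g$ have independent Gaussian entries, and draw $f_1,\dots,f_m$ at random from its
orbit. We show that if $m\ge CN$, then with exponentially high probability
\begin{equation}\label{eq:stable}
\frac1m\norm{\cM_F(x)-\cM_F(y)}_1\ \ge\ c\,\norm{xx^*-yy^*}_{HS}
\end{equation}
for all $x,y\in\C^N$, and PhaseLift stably recovers every signal
(Theorem~\ref{th:phaselift}). For signals which are $k$-sparse in a dictionary of $d$
vectors, \eqref{eq:stable} holds as soon as $m\ge Ck\log(ed/k)$ (Theorem~\ref{th:sparse}).
The constants depend neither on the dimension nor on the group. In particular, every
irreducible projective representation of a compact group, of sufficiently large dimension,
has an orbit which allows phase retrieval.

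These results come from our main theorem (Theorem~\ref{th:clt}), which describes the
distribution of the coefficients of an \emph{arbitrary} signal, even one chosen with
knowledge of $g$. This distribution need not be close to a Gaussian, but it is always close
to a mixture of Gaussians with covariances of an explicit form. For Gabor frames this gives
the sharp asymptotic bounds for the $\ell_1$ norm of the coefficients. It also gives
numerical robustness, in the sense of \cite{FM}, against the erasure of any fixed proportion
of them below one. Rates up to one half were obtained for the Alltop generator in \cite{SS}.

The difficulty is that the generator contains only as many random numbers as the signal
has coordinates, so that a union bound over all signals is too expensive. We show instead
that the distribution depends on the signal only through its norm and a component which is
nearly an affine function of $g$. The affine function comes from a family of subexponential
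size, and over this family a union bound is possible. The idea of exploiting a small
set of gradients is borrowed from the theory of nonlinear large deviations \cite{CD,El}, and
the component is found by an energy increment as in \cite{FK}. To pass from the full orbit
to a sample we use the small ball method \cite{KM}.

Section~\ref{sec:full} deals with the full orbit. It contains the central limit theorem and
the resulting condition on the generator. In Section~\ref{sec:sparse} we sample the orbit
and treat sparse signals. The recovery algorithm is analyzed in Section~\ref{sec:alg}.

\section{A stability condition for arbitrary signals}\label{sec:full}

\subsection{Notation and basic objects}
We write $\sprod{x,y}=\sum_j\bar x(j)y(j)$ on $\C^N$, and $\tr$ and $\norm\cdot_{HS}$ for the
trace and the Hilbert--Schmidt norm of $N\times N$ matrices. We also regard $\C^N$ as $\R^n$,
where $n=2N$, with the scalar product $x\cdot y=\re\sprod{x,y}$. A real-linear map $B$ of
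$\C^N$ is then an $n\times n$ matrix, with transpose $B^\top$, trace $\Tr B$ and Frobenius
norm $\norm B_F$. It is the orthogonal sum of a complex-linear map $B_1$ and an antilinear
map $B_2$, and
$$\Tr B_1=2\re\tr B_1,\qquad \norm{B_1}_F^2=2\norm{B_1}_{HS}^2,\qquad \Tr B_2=0.$$
The letters $C,c$ denote positive constants, which are absolute unless a dependence is stated.

A \emph{random generator} is a standard Gaussian vector $g$ in $\R^n=\C^N$. We will use two
classical facts. An $L$-Lipschitz real function of $g$ deviates from its mean, or from its
median, by more than $t$ with probability at most $2e^{-t^2/(2L^2)}$ \cite{Le}. A polynomial
$Y$ of degree at most two in Gaussian variables satisfies $\norm Y_{L^4}\le3\norm Y_{L^2}$
\cite[Ch.~5]{Ja}.

By an \emph{irreducible group} we mean a closed group $\cG$ of unitary $N\times N$ matrices
which contains the scalars $\bT$ and has no nontrivial invariant subspace. Scalars do not
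affect intensities, so this covers all irreducible projective representations of compact
groups. With $\omega=e^{2\pi i/N}$, $(T_px)(j)=x(j-p)$ and $(M_\ell x)(j)=\omega^{\ell j}x(j)$,
the matrices $cM_\ell T_p$, where $c\in\bT$ and $\lambda=(p,\ell)\in\Z_N^2$, form the
irreducible \emph{Gabor group}. We write $g_\lambda=M_\ell T_pg$.

\begin{definition}
A random unitary matrix $U$ is \emph{isotropic} if $cU$ has the same law as $U$ for every
$c\in\bT$, and $\E\abs{\tr(M^*U)}^2=\norm M_{HS}^2/N$ for every $M\in\C^{N\times N}$.
\end{definition}

By Schur orthogonality, a Haar distributed element of an irreducible group is isotropic.
When we view an isotropic $U$ as a real orthogonal matrix, we often call it $O$. The
decomposition above, and duality, give
\begin{equation}\label{eq:iso}
\E\abs{\Tr(M^\top O)}^2\le\frac2n\norm M_F^2,\qquad
\norm{\E f(O)O}_F^2\le\frac2n\,\E\abs{f(O)}^2
\end{equation}
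for all $n\times n$ matrices $M$ and scalar functions $f$. Both inequalities extend from real
to complex $M$ and $f$. The symbols $\E_U$ and $\E_O$ denote the average over this matrix,
with $g$ held fixed.

\subsection{A central limit theorem for full measurements}
Let $V\subseteq\C^N$ be a complex subspace with orthogonal projection $P_V$. The joint
distribution of the coefficients $\sprod{x,Ug}$, $x\in V$, is encoded in the law of $P_VUg$.
We will compare it to the following laws.

\begin{definition}\label{def:mix}
Suppose that to each $x\in V$ we assign a real-linear map $B_x$ of $\C^N$, depending
complex-linearly on $x$, with $\norm{B_x}_F\le\norm x$. Then
$$Q_U(x)=\norm x^2+\Tr\big((B_x^\top U)^2\big)$$
is a real quadratic form on $V$ with $0\le Q_U(x)\le2\norm x^2$. Let $Z\in V$ be the random
vector which, given $U$, is centered Gaussian with $\E[(x\cdot Z)^2\mid U]=Q_U(x)$. We call
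$Z$ a \emph{$U$-mixture} on $V$.
\end{definition}

The Wasserstein distance $d_W$ between two laws is the minimum of $\E\norm{Z-Z'}$ over all
their couplings $(Z,Z')$.

\begin{theorem}\label{th:clt}
For every $s\ge1$ and $\eps>0$ there are $N_0$ and $c>0$, depending only on $s$ and $\eps$,
such that the following holds for $N\ge N_0$ and every isotropic $U$. With probability at
least $1-e^{-cN}$, a random generator $g$ has the property that for every $s$-dimensional
subspace $V\subseteq\C^N$, the law of $P_VUg$ is within Wasserstein distance $\eps$ of the
law of a $U$-mixture on $V$.
\end{theorem}

The proof requires some preparation. All estimates in this subsection are uniform in the
law of $U$. We will study the normalized characteristic function
$$\Phi_g(y)=e^{\norm y^2/2}\,\E_Oe^{iy\cdot Og},\qquad y\in\R^n .$$
Call $g\in\R^n$ \emph{admissible} if $\norm g^2\le2n$ and
\begin{equation}\label{eq:adm}
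\E_O\big(Og\cdot MOg-\Tr M\big)^2\le(\log n)^2\norm M_F^2\qquad\text{for all }M\in\R^{n\times n}.
\end{equation}

\begin{lemma}\label{lem:adm}
A random generator is admissible with probability tending to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $u,v\in\R^n$, let $\cQ(u,v)$ be the operator which sends $M$ to the function
$O\mapsto Ou\cdot MOv$. Its range lies in a fixed subspace of $L^2$ of dimension at most
$n^4$. We have to bound the operator norm of $\cQ(g,g)-\E\cQ(g,g)$. Let $g'$ be an
independent copy of $g$. The vectors $u=(g+g')/\sqrt2$ and $v=(g-g')/\sqrt2$ are independent
and standard Gaussian, and $\cQ(g,g)-\cQ(g',g')=\cQ(u,v)+\cQ(v,u)$. By Jensen's inequality,
$$\E\norm{\cQ(g,g)-\E\cQ(g,g)}_{op}\le2\,\E\norm{\cQ(u,v)}_{op}.$$
Fix $u$ and put $A_k=\cQ(u,e_k)$. By \eqref{eq:iso},
\begin{align*}
\sum_k\norm{A_kM}_{L^2}^2&=\sum_j\E_O(Me_j\cdot Ou)^2\le\frac{2\norm u^2}n\norm M_F^2,\\
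\sum_k\norm{A_k^*f}_F^2&=\sum_j\norm{\E_O\,f(O)(Ou)_j\,O}_F^2\le\frac{2\norm u^2}n\norm f_{L^2}^2 .
\end{align*}
A Gaussian series of $d_1\times d_2$ matrices satisfies
$\E\norm{\sum v_kA_k}_{op}\le\sqrt{2\nu\log(d_1+d_2)}$, where $\nu$ is the larger of
$\norm{\sum A_k^*A_k}_{op}$ and $\norm{\sum A_kA_k^*}_{op}$ \cite[Thm.~4.1.1]{Tr}. Hence
$\E\norm{\cQ(u,v)}_{op}\le C\sqrt{\log n}$. Markov's inequality and the concentration of
$\norm g$ finish the proof.
\end{proof}

The next lemma says that an entire map has a small image if it hardly notices a large complex
perturbation of its argument. Here $\zeta\in\C^d$ has independent, circularly symmetric
Gaussian entries with $\E\abs{\zeta_j}^2=1$. Derivatives are measured in the Euclidean norm of
the array of all partial derivatives.

\begin{lemma}\label{lem:entire}
Let $G$ be an entire map from $\C^d$ to a finite-dimensional Hilbert space, and let
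$\sigma,\delta>0$. Then
\begin{equation}\label{eq:poincare}
\E\norm{G(z+\sigma\zeta)-G(z)}^2\le\sigma^2\,\E\norm{DG(z+\sigma\zeta)}^2 .
\end{equation}
If the right-hand side is at most $\delta^2/8$ on a set $\cZ\subseteq\{\norm z\le r\}$, then
$G(\cZ)$ is covered by at most $4e^{2r^2/\sigma^2}$ balls of radius $\delta$ with centers in
$G(\cZ)$.
\end{lemma}

\begin{proof}
Expand $G(z+\sigma\zeta)=\sum_\alpha G_\alpha\zeta^\alpha$. Integration in polar coordinates
shows that the two sides of \eqref{eq:poincare} are $\sum_{\alpha\ne0}\alpha!\norm{G_\alpha}^2$
and $\sum_\alpha\abs\alpha\,\alpha!\norm{G_\alpha}^2$. This proves the inequality.

Let $\mu_z$ be the law of $z+\sigma\zeta$, and let
$\Omega_z=\{w:\norm{G(w)-G(z)}\le\delta/2\}$. For $z\in\cZ$, the inequalities of Markov and
Cauchy--Schwarz give
$$\frac14\le\mu_z(\Omega_z)^2\le\mu_0(\Omega_z)\int\Big(\frac{d\mu_z}{d\mu_0}\Big)^2d\mu_0
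=\mu_0(\Omega_z)\,e^{2\norm z^2/\sigma^2}.$$
Points whose images are more than $\delta$ apart have disjoint sets $\Omega_z$. So a family of
such points has at most $4e^{2r^2/\sigma^2}$ members, and a maximal one provides the centers.
\end{proof}

We will apply this to the gradient of $\Phi_g$. Until the end of the proof of
Proposition~\ref{prop:cover}, we forget the complex structure of the signal space. The symbol
$\C^n$ stands for the complexification of $\R^n$, on which $O$ acts as a real matrix. For
$z=(g,u)\in\C^n\times\C^n$, put
$$y=\frac u{\sqrt n},\quad p=\frac{Og}{\sqrt n},\quad q=\frac{O^\top u}{\sqrt n},\quad
f=e^{iu^\top p},\qquad R(z)=\E_O\big[f\,(i\sqrt n\,p+y)\big].$$
The map $R$ is entire, and for real arguments
\begin{equation}\label{eq:grad}
\nabla\Phi_g(y)=e^{\norm y^2/2}R(g,\sqrt n\,y).
\end{equation}
Fix $\rho\ge1$, and let $\cZ$ be the set of all real $(g,u)$ with $g$ admissible and
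$\norm u\le\rho\sqrt n$.

\begin{lemma}\label{lem:deriv}
There is $L=L(\rho)$ such that for all $z\in\cZ$
$$\norm{R(z)}\le2+\norm y\le L,\qquad \norm{D_gR(z)}_{op}\le\frac L{\sqrt n},\qquad
\norm{D_uR(z)}_F\le\frac{L\log n}{\sqrt n}.$$
Moreover, if $\sigma>0$ and $n\ge n_0(\rho,\sigma)$, then
$\E\norm{D^2R(z+\sigma\zeta)}^2\le n^{-1/7}$ for all $z\in\cZ$.
\end{lemma}

\begin{proof}
On $\cZ$ we have $\abs f=1$, so $\norm{\E_OfO}_F\le\sqrt{2/n}$ by \eqref{eq:iso}. This proves
the bound for $R$, and shows that $\E_Ofp$ and $\E_Ofq$ have norm at most $2\rho/\sqrt n$.
Differentiation gives
\begin{align*}
D_gR&=\E_O\,f\big[iO+iyq^\top-\sqrt n\,pq^\top\big],\\
D_uR&=\E_O\,f\big[iyp^\top-n^{-1/2}(Ogg^\top O^\top-I)\big].
\end{align*}
For a unit vector $e$, \eqref{eq:iso} yields $\E_O\abs{e^\top p}^2\le4/n$ and
$\E_O\abs{e^\top q}^2\le2\rho^2/n$. Therefore $\norm{\E_Ofpq^\top}_{op}\le3\rho/n$, and the bound
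for $D_gR$ follows. The dual form of \eqref{eq:adm} gives
$\norm{\E_Of(Ogg^\top O^\top-I)}_F\le\log n$, and the bound for $D_uR$ follows.

For the last claim we evaluate $y,p,q,f$ at $z+\sigma\zeta$, where $\zeta=(\gamma,\xi)$.
Constants may now depend on $\rho$ and $\sigma$. We have $Df=ifv$ and
$D^2f=f(iS-v\otimes v)$, where
$$v=(q,p),\qquad S=\frac1{\sqrt n}\begin{pmatrix}0&O^\top\\O&0\end{pmatrix}.$$
Up to unimodular factors and the placement of indices, $D^2R$ is thus a sum of boundedly many
tensors $\E_OfX$, where $X$ is one of
$$\sqrt n\,p\otimes v\otimes v,\quad \sqrt n\,p\otimes S,\quad O\otimes v,\quad
n^{-1/2}I\otimes v,\quad y\otimes v\otimes v,\quad y\otimes S .$$
Let $O'$ be an independent copy of $O$, and mark quantities formed with $O'$ by a prime. Then
$\norm{\E_OfX}^2\le\E_{O,O'}\abs{ff'}\abs{\sprod{X,X'}}$. With $a=\abs{\sprod{p,p'}}$,
$w=\abs{\sprod{v,v'}}$ and $\tau=\abs{\Tr(O^\top O')}$, we obtain
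\begin{equation}\label{eq:second}
\E\norm{D^2R(z+\sigma\zeta)}^2\le
C\,\E\,\abs{ff'}\Big(naw^2+a\tau+w\tau+w+\norm y^2(w^2+\tau/n)\Big).
\end{equation}
We estimate the factors in the spaces $L^t$ of the joint law of $(\zeta,O,O')$.

\emph{The factor $f$.} Integration over $\xi$ gives
$\E_\xi\abs f^t=\exp(-t\im(u^\top p)+t^2\sigma^2\norm p^2/4)$. Given $O$, the variable
$\im(u^\top p)$ is centered Gaussian with variance at most $\sigma^2\rho^2/2$. Further,
$\norm p^2\le4+2\sigma^2\norm\gamma^2/n$, and $\E e^{\theta\norm\gamma^2/n}=(1-\theta/n)^{-n}$
stays bounded for fixed $\theta$ and large $n$. Hence $\norm{ff'}_{L^{12}}\le C$ for large $n$.

\emph{The factors $y$, $\tau$ and $w$.} The quantity $\norm v^2=\norm{z+\sigma\zeta}^2/n$ does
not depend on $O$, dominates $\norm y^2$, and has bounded moments of each fixed order. By
\eqref{eq:iso}, $\E\tau^2\le2$ and $\E_{O'}w^2\le2\norm v^4/n$. Since $\tau\le n$ and
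$w\le\norm v^2$, we get $\E\tau^4\le2n^2$ and $\norm w_{L^3}\le Cn^{-1/3}$.

\emph{The factor $a$.} With $M=O^\top O'$,
$$n\sprod{p,p'}=Og\cdot O'g+\sigma(\gamma^*Mg+g^\top M\gamma)
+\sigma^2(\gamma^*M\gamma-\Tr M)+\sigma^2\Tr M .$$
We apply \eqref{eq:adm} in the variable $O'$ to the matrix $Ogg^\top O^\top$, and find that the
first term has $L^4$ norm at most $C\sqrt{n\log n}$. Given $M$, the next two terms are centered
Gaussian polynomials of degree at most two and variance at most $Cn$. They have $L^4$ norm at
most $C\sqrt n$, and so does the last term. Hence $\norm a_{L^4}\le C\sqrt{(\log n)/n}$.

We now use H\"older's inequality with $\frac1{12}+\frac14+\frac23=1$. The first term of
\eqref{eq:second} is at most
$$Cn\norm a_{L^4}\norm w_{L^3}^2\le Cn^{-1/6}\sqrt{\log n}.$$
In the same way, all other terms are at most $Cn^{-1/3}$.
\end{proof}

We say that an affine map $A(g)=b+Bg$ has \emph{size at most $L$} if $\norm b\le L$ and
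$\norm B_{op}\le L/\sqrt n$. Note that then $\norm B_F\le L$. The following proposition is the
central step of the proof.

\begin{proposition}\label{prop:cover}
There is $L=L(\rho)$ such that for all $\delta,\eta>0$ and $n\ge n_0(\rho,\delta,\eta)$ the
following holds. There is a family $\cF$ of at most $e^{\eta n}$ real affine maps of size at
most $L$, such that for every $(g,u)\in\cZ$, each of the vectors $\re R(g,u)$ and $\im R(g,u)$
is within distance $\delta$ of $A(g)$ for some $A\in\cF$.
\end{proposition}

\begin{proof}
The set $\cZ$ lies in a ball of squared radius $(2+\rho^2)n$. Choose $\sigma$ with
$2(2+\rho^2)/\sigma^2=\eta/4$, and put $\delta_1=\delta/(8\sigma)$. By Lemma~\ref{lem:deriv},
for large $n$ we may apply Lemma~\ref{lem:entire} to $G=D_gR$ with radius $\delta_1$. We obtain
at most $4e^{\eta n/4}$ matrices $B\in D_gR(\cZ)$ such that the sets
$$\cZ_B=\{z\in\cZ:\norm{D_gR(z)-B}_F\le\delta_1\}$$
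cover $\cZ$.

Fix such a $B$, and let $G(g,u)=R(g,u)-Bg$. For $z\in\cZ_B$ we have
$\norm{DG(z)}^2\le\delta_1^2+o(1)$, and $D^2G=D^2R$. Applying \eqref{eq:poincare} to $DG$, we get
for large $n$
$$\E\norm{DG(z+\sigma\zeta)}^2\le2\norm{DG(z)}^2+2\sigma^2n^{-1/7}\le8\delta_1^2
=\frac{\delta^2}{8\sigma^2}.$$
So $G(\cZ_B)$ is covered by at most $4e^{\eta n/4}$ balls of radius $\delta$, with centers
$b\in G(\cZ_B)$. By Lemma~\ref{lem:deriv}, the sizes of the maps $b+Bg$ are bounded in terms of
$\rho$. Let $\cF$ consist of their real and imaginary parts. It has at most
$32e^{\eta n/2}\le e^{\eta n}$ elements.
\end{proof}

For a signal which is a fixed affine function of the generator, $\Phi_g$ can be computed. Put
$$\Psi(B)=\E_O\exp\Big(-\tfrac12\Tr\big((B^\top O)^2\big)\Big).$$

\begin{lemma}\label{lem:affine}
Let $A(g)=b+Bg$ be real and of size at most $L$, and let $\delta>0$. If $n\ge n_0(L,\delta)$,
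then with probability at least $1-e^{-c(L,\delta)n}$ a random generator satisfies
$$\big|\norm{A(g)}^2-\norm b^2-\norm B_F^2\big|\le\delta,\qquad
\abs{\Phi_g(A(g))-\Psi(B)}\le\delta .$$
\end{lemma}

\begin{proof}
Fix $O$, and let $S$ be the symmetric part of $B^\top O$. Its eigenvalues satisfy
$\abs{s_j}\le L/\sqrt n$. Let $b_j$ be the coordinates of $O^\top b$ in an orthonormal
eigenbasis. Since $A(g)\cdot Og=O^\top b\cdot g+g\cdot Sg$,
\begin{align*}
\E_ge^{iA(g)\cdot Og}&=\prod_j(1-2is_j)^{-1/2}\exp\Big(-\frac{b_j^2}{2(1-2is_j)}\Big)\\
&=\exp\Big(i\Tr S-\norm S_F^2-\tfrac12\norm b^2+\theta\Big),\qquad
\abs\theta\le CL^3/\sqrt n .
\end{align*}
Here $2\norm S_F^2=\norm B_F^2+\Tr((B^\top O)^2)$, and $\E_O\abs{\Tr S}\le L\sqrt{2/n}$ by
\eqref{eq:iso}. So the function $\phi(g)=\E_Oe^{iA(g)\cdot Og}$ has mean
$e^{-(\norm b^2+\norm B_F^2)/2}\Psi(B)+o(1)$. The mean of $\norm{A(g)}^2$ is
$\norm b^2+\norm B_F^2$.

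On the ball $\norm g^2\le2n$ we have $\norm{A(g)}\le3L$. For $g,h$ in this ball,
\eqref{eq:iso} gives
$$\abs{\phi(g)-\phi(h)}\le\sqrt{2/n}\,\big(\norm{A(g)-A(h)}\norm g+\norm{A(h)}\norm{g-h}\big)
\le\frac{CL}{\sqrt n}\norm{g-h}.$$
The function $\norm{A(g)}^2$ is $6L^2/\sqrt n$-Lipschitz there. Composing both functions with
the nearest point projection onto the ball changes them on a set of probability at most
$e^{-cn}$, and changes their means by $o(1)$. The claim now follows from Gaussian
concentration, because $\Phi_g(A(g))=e^{\norm{A(g)}^2/2}\phi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
\emph{Step 1: Reduction to characteristic functions.} Let $\Delta(g)$ be the supremum, over $V$,
of the distance from the law of $P_VUg$ to the set of laws of $U$-mixtures on $V$. Since
$\E_U\norm{P_VU(g-h)}^2=s\norm{g-h}^2/N$, the function $\Delta$ is $\sqrt{s/N}$-Lipschitz. By
concentration about the median, it suffices to show that $\Delta(g)\le\eps/2$ with probability
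tending to $1$.

For admissible $g$, all laws in question have second moment at most $4s$. The laws on $\C^s$
with this property form a $d_W$-compact set, and each is determined by its characteristic
function. Hence there are $\rho\ge1$ and $\eps_1>0$, depending only on $s$ and $\eps$, such that
two of them are $\eps/2$-close whenever their characteristic functions differ by at most
$\eps_1$ on the ball of radius $\rho$. The characteristic function of a $U$-mixture is
$e^{-\norm x^2/2}\Psi(B_x)$. So for every $V$ we need maps $B_x$ as in
Definition~\ref{def:mix} with
\begin{equation}\label{eq:goal}
\abs{\Phi_g(x)-\Psi(B_x)}\le\eps_1\qquad\text{for }x\in V,\ \norm x\le\rho .
\end{equation}
Below, $K$ denotes constants which depend only on $s,\rho,\eps_1$.

\emph{Step 2: The relevant component of the signal.} Let $g$ be admissible, let $V$ be given, and
put $\kappa=\eps_1e^{-\rho^2/2}/(4\rho)$. Let $\cD$ be the set of all vectors $\re R(g,u)$ and
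$\im R(g,u)$ with $u$ real and $\norm u\le\rho\sqrt n$. They lie in $\R^n$, which we again
identify with $\C^N$, and have norm at most $L$.

We select $v_1,v_2,\ldots\in\cD$ as follows. Let $P_k$ be the orthogonal projection onto the
complex span of $v_1,\dots,v_k$, with $P_0=0$. If there are $v\in\cD$ and a unit vector $x\in V$
with $\abs{\sprod{x,(I-P_k)v}}>\kappa$, we put $v_{k+1}=v$. Each step increases $\tr(P_kP_V)$ by
at least $\kappa^2/L^2$, and this trace is at most $s$. So the process stops after at most
$k_0=sL^2/\kappa^2$ steps. The final projection $P$ satisfies
$\abs{(x-Px)\cdot v}\le\kappa\norm x$ for all $x\in V$ and $v\in\cD$. Integrating
\eqref{eq:grad} along the segment from $Px$ to $x$, we find
\begin{equation}\label{eq:proj}
\abs{\Phi_g(x)-\Phi_g(Px)}\le2\kappa\rho e^{\rho^2/2}=\eps_1/2
\qquad\text{for }x\in V,\ \norm x\le\rho .
\end{equation}

\emph{Step 3: This component is nearly affine in $g$.} Let $x_1,\dots,x_s$ be an orthonormal
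basis of $V$. Each $v_l$ has distance more than $\kappa$ from the span of its predecessors. The
Gram--Schmidt process therefore gives $Px_j=\sum_lc_{jl}v_l$ with $\abs{c_{jl}}\le K$. Let
$\delta\in(0,1)$ and $\eta>0$, to be chosen in this order. Proposition~\ref{prop:cover} provides
$A_l\in\cF$ with $\norm{v_l-A_l(g)}\le\delta$. Round $c_{jl}$ to a nearest point
$\tilde c_{jl}$ of $\delta(\Z+i\Z)$. For $t\in\C^s$ put
$$x^t=\sum_jt_jx_j,\qquad A^t=\sum_{j,l}t_j\tilde c_{jl}A_l,$$
and write $A^t(g)=b^t+B^tg$. For $\norm t\le\rho$, the map $A^t$ has size at most $K$, and
\begin{equation}\label{eq:approx}
\norm{Px^t-A^t(g)}\le K\delta .
\end{equation}

\emph{Step 4: The union bound.} Fix a finite $\delta$-net of the ball $\norm t\le\rho$. As $g$ and
$V$ vary and $t$ runs through the net, the maps $A^t$ stay in a deterministic set of at most
$C(s,\rho,\eps_1,\delta)e^{k_0\eta n}$ elements. Choose $\eta$ so small that $k_0\eta$ is less
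than half of the constant $c(K,\delta)$ in Lemma~\ref{lem:affine}. With probability tending to
$1$, the generator is then admissible and satisfies the conclusion of that lemma for every map
in this set. Fix such a $g$.

The maps $t\mapsto A^t(g)$, $b^t$, $B^t$ are $K$-Lipschitz, the last one in the Frobenius norm.
The functions $\Phi_g$ and $\Psi$ are Lipschitz on bounded sets, uniformly in $n$; for $\Phi_g$
this follows from \eqref{eq:grad} and Lemma~\ref{lem:deriv}. Together with \eqref{eq:approx},
this gives for every $V$ and all $\norm t\le\rho$
$$\norm{B^t}_F^2\le\norm t^2+K\delta,\qquad\abs{\Phi_g(Px^t)-\Psi(B^t)}\le K\delta .$$
Set $B_{x^t}=(1+K\delta)^{-1/2}B^t$. This is complex-linear in $t$, and the first inequality for
$\norm t=1$ shows that $\norm{B_x}_F\le\norm x$. The rescaling changes $\Psi$ by at most
$K\delta$. For small $\delta$, the second inequality and \eqref{eq:proj} thus imply
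\eqref{eq:goal}.
\end{proof}

\subsection{Generators which allow stable phase retrieval}
From now on, unless stated otherwise, $U$ is Haar distributed in an irreducible group $\cG$.
Recall that vectors $f_i$ allow phase retrieval if and only if no Hermitian matrix $H$ of rank
one or two satisfies $\sprod{f_i,Hf_i}=0$ for all $i$ \cite{BCMN}. We will use a quantitative
form of this condition. Put $\beta=1/20000$.

\begin{definition}
A generator $g$ is \emph{$r$-regular} if $\norm g^2\le4N$ and, for every nonzero Hermitian
matrix $H$ of rank at most $r$,
\begin{equation}\label{eq:regular}
\bP_U\Big(\abs{\sprod{Ug,HUg}}>\tfrac14\norm H_{HS}\Big)\ge\beta .
\end{equation}
\end{definition}

The covariances in a $U$-mixture can be degenerate, so regularity does not follow from
Theorem~\ref{th:clt} alone. The group structure enters through the next lemma.

\begin{lemma}\label{lem:schur}
Let $W$ be a real orthogonal representation of a compact group, evaluated at a Haar distributed
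element, and let $A$ be a real operator on the same space.
\begin{enumerate}
\item If all irreducible constituents of the complexification of $W$ have dimension at least
$d$, then $\abs{\E\Tr(AWAW)}\le\norm A_F^2/d$.
\item If no one-dimensional constituent occurs twice, then $\E\Tr(AWAW)\ge-\norm A_F^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose the complexification orthogonally into irreducible representations $\pi_j$, and write
$A$ in blocks. Then
$$\E\Tr(AWAW)=\sum_{j,k}\E\tr(A_{jk}\pi_kA_{kj}\pi_j).$$
By Schur orthogonality, a term vanishes unless $\pi_k\cong\bar\pi_j$. In that case, in
orthonormal bases for which $\pi_k=\bar\pi_j$, it equals
$(\dim\pi_j)^{-1}\sum_{a,b}(A_{jk})_{ab}(A_{kj})_{ab}$. Since
$\sum_{j,k}\norm{A_{jk}}_{HS}\norm{A_{kj}}_{HS}\le\norm A_F^2$, this proves (1). It also shows
that the terms with $\dim\pi_j\ge2$ contribute at least $-\norm A_F^2/2$.

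Finally, let $\pi_j$ act on the line through a unit vector $e$. Under the assumption in (2), the
only copy of $\bar\pi_j$ is the line through $\bar e$. As $A$ is real, the corresponding term is
$(e^*A\bar e)(\bar e^*Ae)=\abs{e^\top Ae}^2\ge0$.
\end{proof}

\begin{theorem}\label{th:regular}
For every $r$ there are $N_0(r)$ and $c(r)>0$ such that, for every irreducible group in
dimension $N\ge N_0(r)$, a random generator is $r$-regular with probability at least
$1-e^{-c(r)N}$.
\end{theorem}

\begin{proof}
Suppose that $\norm g^2\le4N$, and that $g$ satisfies the conclusion of Theorem~\ref{th:clt} with
$s=r$ and a small $\eps=\eps(r)$. Let $\norm H_{HS}=1$, and let $V$ be an $r$-dimensional space
containing the range of $H$. Let $Z$ be the $U$-mixture provided by the theorem. We first study
$Y=\sprod{Z,HZ}$.

Choose a real orthonormal basis $x_1,\dots,x_{2r}$ of $V$ consisting of eigenvectors of $H$. The
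eigenvalues $h_j$ satisfy $\sum h_j^2=2$. Write $B_j=B_{x_j}$. Given $U$, the covariance matrix
of $Z$ is $I+\Theta$, where $\Theta_{jk}=\Tr(B_j^\top UB_k^\top U)$. The conditional variance of
$Y$ is therefore $2S_U$, with
\begin{equation}\label{eq:var}
S_U=\sum_{j,k}h_jh_k(\delta_{jk}+\Theta_{jk})^2
=2+2\sum_jh_j^2\Theta_{jj}+\sum_{j,k}h_jh_k\Theta_{jk}^2 .
\end{equation}
Since $0\preceq I+\Theta\preceq2I$, we have $0\le S_U\le8$.

Let $\pi$ be the defining representation of $\cG$. The complexification of the action on $\R^n$
is $\pi\oplus\bar\pi$, so Lemma~\ref{lem:schur}(1) gives $\abs{\E\Theta_{jj}}\le1/N$. The last
sum in \eqref{eq:var} equals $\Tr(AWAW)$ for the operators
$$W=U\otimes U,\qquad A=\sum_jh_jB_j^\top\otimes B_j^\top$$
on $\R^n\otimes\R^n$. The Gram matrix $\Gamma$ of the $B_j$ satisfies
$0\preceq\Gamma\preceq I$, and hence $\norm A_F^2=\sum h_jh_k\Gamma_{jk}^2\le2$. Both $A$ and $W$
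preserve the symmetric and the antisymmetric tensors. On these two spaces, the complexification
of $W$ is
$$\operatorname{Sym}^2\pi\oplus(\pi\otimes\bar\pi)\oplus\operatorname{Sym}^2\bar\pi
\qquad\text{and}\qquad
\Lambda^2\pi\oplus(\pi\otimes\bar\pi)\oplus\Lambda^2\bar\pi .$$
A scalar $c\in\bT$ acts on the three summands by $c^2$, $1$ and $\bar c^2$, so no two of them
share a constituent. By Schur's lemma, a given one-dimensional representation occurs at most once
in a tensor product of two irreducible representations. Thus Lemma~\ref{lem:schur}(2) applies on
each of the two spaces, and $\E\Tr(AWAW)\ge-1$.

For $N\ge8$ we conclude that $\E S_U\ge1-4/N\ge1/2$. Consequently $S_U\ge1/4$ with probability at
least $1/32$, and for such $U$ we have $\E[Y^2\mid U]\ge1/2$. Given $U$, the variable $Y$ is a
Gaussian polynomial of degree two. The Paley--Zygmund inequality therefore gives
$$\bP\big(\abs Y\ge\tfrac12\big)\ge\frac1{32}\cdot\frac1{4\cdot81}=\frac1{10368}.$$

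Now couple $Z$ with a copy $Z'$ of $P_VUg$ so that $\E\norm{Z-Z'}\le\eps$, and put
$Y'=\sprod{Z',HZ'}$. Since $\abs{Y-Y'}\le\norm{Z-Z'}(\norm Z+\norm{Z'})$, we have
$\E\abs{Y-Y'}^{1/2}\le(4\eps\sqrt r)^{1/2}$. For small $\eps$, Markov's inequality yields
$\bP(\abs{Y'}>1/4)\ge\beta$, which is \eqref{eq:regular}.
\end{proof}

\subsection{The distribution of Gabor coefficients}
For the Gabor group, the mixtures can be described more closely. Let $\gamma_1,\gamma_2$ be
independent standard real Gaussian variables, and for $t\in[0,1]$ put
$$X_t=\big((1+t)\gamma_1^2+(1-t)\gamma_2^2\big)^{1/2}.$$

\begin{proposition}\label{prop:gabor}
Let $\eps>0$ and $N\ge N_0(\eps)$. With probability at least $1-e^{-c(\eps)N}$, for every unit
vector $x$ the empirical law of $(\abs{\sprod{x,g_\lambda}})_{\lambda\in\Z_N^2}$ is within
Wasserstein distance $\eps$ of a mixture of the laws of the $X_t$. Moreover, in probability as
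$N\to\infty$,
$$\min_{\norm x=1}\frac1{N^2}\sum_\lambda\abs{\sprod{x,g_\lambda}}\to\frac2{\sqrt\pi},\qquad
\max_{\norm x=1}\frac1{N^2}\sum_\lambda\abs{\sprod{x,g_\lambda}}\to\sqrt{\frac\pi2}.$$
\end{proposition}

\begin{proof}
Apply Theorem~\ref{th:clt} with $V=\C x$ and accuracy $\eps/2$. Let $\mu_1\ge\mu_2$ be the
eigenvalues of $Q_U$. Write the antilinear part of $B_x^\top$ as $v\mapsto\overline{Gv}$, where
$G\in\C^{N\times N}$ and $\norm G_{HS}\le1$. Replacing $x$ by $ix$ changes the sign of the
contribution of the linear part to $Q_U$, and preserves that of the antilinear part. The mixed
terms are antilinear and have trace zero. Hence
$$\mu_1+\mu_2=Q_U(x)+Q_U(ix)=2+4\theta,\qquad\theta=\tr(\overline{GU}\,GU)\in\R .$$
For $U=cM_\ell T_p$ we have
$\theta=\sum_{a,j}G_{a,a+j+p}\,\overline{G_{a+j,a+p}}\,\omega^{\ell j}$. Put
$d_j=\sum_a\abs{G_{a,a+j}}^2$. Parseval's identity in $\ell$ and the Cauchy--Schwarz inequality
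give
$$\E\theta^2\le\frac1N\sum_{p,j}d_{p+j}d_{p-j}\le\frac2N,$$
because $(p,j)\mapsto(p+j,p-j)$ is at most two-to-one. So with $t=(\mu_1-\mu_2)/2\in[0,1]$, the
eigenvalues differ from $1\pm t$ by at most $C/\sqrt N$ on average. This proves the first claim.

The function $t\mapsto\E X_t$ is concave and even on $[-1,1]$. It therefore decreases from
$\sqrt{\pi/2}$ at $t=0$ to $2/\sqrt\pi$ at $t=1$. It remains to attain both values. For $x=e_0$
the coefficients have the moduli $\abs{g(j)}$, and the law of large numbers gives $\sqrt{\pi/2}$.
For the other value, let $(Jg)(j)=g(-j)$ and $x=Jg/\norm g$. We have $(JU)^2=e^{i\varphi}I$ with
$\varphi$ uniformly distributed. Apply Lemma~\ref{lem:affine} to $A(g)=zJg/\sqrt n$ for $z\in\C$.
It shows that the characteristic function of $\sprod{x,Ug}$ at $z$ converges in probability to
$$\E_\varphi\exp\Big(-\tfrac12\big(\abs z^2+\re(\bar z^2e^{i\varphi})\big)\Big).$$
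This is the characteristic function of $\sqrt2e^{i\varphi/2}\gamma_1$, whose modulus is $X_1$.
The second moments are bounded, so the first absolute moments converge as well.
\end{proof}

\begin{remark}
The reflected generator in this proof shows that Theorem~\ref{th:clt} would be false with a
standard Gaussian in place of the mixtures.
\end{remark}

\begin{remark}
Since $X_t\ge\abs{\gamma_1}$, the proposition with $\eps=\delta^2/3$ shows that every unit vector
has at most $2\delta N^2$ Gabor coefficients of modulus at most $\delta$. Fix $\alpha\in(0,1)$ and
take $\delta=\alpha/4$. For large $N$, with high probability, \emph{every} set of at least
$\alpha N^2$ of the vectors $g_\lambda$ is then a frame with bounds $\alpha^3N^2/32$ and $4N^2$.
\end{remark}

\subsection{Measurements which do not allow stable phase retrieval}
Theorem~\ref{th:clt} holds for every isotropic $U$. In Theorem~\ref{th:regular}, on the other
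hand, isotropy cannot replace the group structure.

\begin{example}
Let $N$ be odd. Choose $h\in\Z_N$, a sign $\sigma$ and phases
$\alpha_0,\dots,\alpha_{(N-1)/2}\in\bT$ independently and uniformly. Define the remaining
$\alpha_t$ by requiring $\alpha_{-t}=\sigma\omega^t\alpha_t$ for $t\ne0$, and let
$Ue_{h+t}=\alpha_te_{h-t}$. The entries of $U$ are uncorrelated and have variance $1/N$, so $U$ is
isotropic. For $x=\bar g/\norm g$ and $y=M_1x$, the substitution $t\to-t$ gives
$$\omega^h\sprod{y,Ug}=\frac1{\norm g}\sum_t\omega^t\alpha_t\,g(h+t)g(h-t)
=\sigma\sprod{x,Ug}+(1-\sigma)\frac{\alpha_0\,g(h)^2}{\norm g}.$$
For a random generator, the last term tends to zero uniformly in $h$, and $\sprod{x,y}\to0$. So
two almost orthogonal signals have almost the same measurements, and \eqref{eq:regular} fails for
$H=xx^*-yy^*$.
\end{example}

\section{Stability for sparse signals}\label{sec:sparse}

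\subsection{Sampling the orbit}
We now fix a generator $g$ and put $f_i=U_ig$, where $U_1,\dots,U_m$ are independent and Haar
distributed in $\cG$. For the Gabor group, this amounts to choosing $m$ points of $\Z_N^2$
uniformly at random. The next lemma transfers regularity to the sample.

\begin{lemma}\label{lem:sampling}
Let $\cH$ be a set of Hermitian matrices covered by the images of $M$ polynomial maps of degree
at most two on $\R^q$. If $m\ge C(q+\log M)$, then with probability at least $1-e^{-cm}$,
$$\Big|\frac1m\#\big\{i:\abs{\sprod{f_i,Hf_i}}>t\big\}
-\bP_U\big(\abs{\sprod{Ug,HUg}}>t\big)\Big|\le\frac\beta8$$
for all $H\in\cH$ and $t\ge0$.
\end{lemma}

\begin{lemma}[Warren \cite{Wa}, in the form of \cite{GJ}]\label{lem:warren}
A family of $m$ real polynomials of degree at most $d$ in $q\le m$ variables has at most
$(8edm/q)^q$ sign patterns.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
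On each of the $M$ images, $\sprod{f,Hf}^2-t^2$ is a polynomial of degree at most four in $q+1$
parameters. By Lemma~\ref{lem:warren}, the sets $\{f:\abs{\sprod{f,Hf}}>t\}$ cut out at most
$S=M(32em/(q+1))^{q+1}$ subsets of any $m$ points. By the Vapnik--Chervonenkis inequality
\cite[Thm.~12.5]{DGL}, the largest deviation exceeds $\eps$ with probability at most
$8Se^{-m\eps^2/32}$. Take $\eps=\beta/8$ and $C$ large.
\end{proof}

\subsection{Signals sparse in a dictionary}
For a dictionary $D\in\C^{N\times d}$ and $1\le k\le d$, let
$$\cC_{k,D}=\{Dz:z\in\C^d,\ \norm z_0\le k\}.$$
No assumption on $D$ is needed. In particular, the standard basis and the Fourier basis are both
allowed.

\begin{theorem}\label{th:sparse}
Let $g$ be $2$-regular and $m\ge Ck\log(ed/k)$. With probability at least $1-e^{-cm}$, the vectors
$F=(f_i)_{i=1}^m$ satisfy
\begin{equation}\label{eq:sparse}
\frac1m\norm{\cM_F(x)-\cM_F(y)}_1\ge\frac\beta5\norm{xx^*-yy^*}_{HS}
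\ge\frac\beta{10}\big(\norm x+\norm y\big)\min_{c\in\bT}\norm{x-cy}
\end{equation}
for all $x,y\in\cC_{k,D}$.
\end{theorem}

\begin{proof}
The matrices $H=xx^*-yy^*$ are covered by $\binom dk^2\le(ed/k)^{2k}$ quadratic images of
$\R^{4k}$. If $H\ne0$, then by regularity and Lemma~\ref{lem:sampling}, at least $7\beta m/8$
indices satisfy $\abs{\sprod{f_i,Hf_i}}>\norm H_{HS}/4$. This proves the first inequality. The
second one follows from
\begin{align*}
\norm H_{HS}^2&=\norm x^4+\norm y^4-2\abs{\sprod{x,y}}^2\\
&\ge\tfrac12\big(\norm x^2+\norm y^2-2\abs{\sprod{x,y}}\big)\big(\norm x^2+\norm y^2\big).
\qedhere
\end{align*}
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The choice $D=I$, $k=N$ gives \eqref{eq:stable} for all signals with $m=CN$. Injectivity
alone requires $(4-o(1))N$ measurements of any kind \cite{HMW}.
\item The logarithm cannot be removed. Let $D=I$, and suppose that \eqref{eq:sparse} holds for some
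vectors with $\norm{f_i}^2\le4N$. Among the $k$-sparse unit vectors with nonzero entries
$\pm k^{-1/2}$, at least half satisfy $\norm{\cM_F(x)}_1\le8m$. A proportion of at most
$(4k/N)^{k/2}$ shares $k/2$ or more positions with a given support. So that half contains at least
$\frac12(N/4k)^{k/2}$ vectors with pairwise $\norm{xx^*-yy^*}_{HS}\ge1$. Comparing volumes in
$\R^m$ gives $(1+80/\beta)^m\ge\frac12(N/4k)^{k/2}$.
\item Theorem~\ref{th:sparse} is a statement about stable injectivity. We do not claim an efficient
algorithm for sparse signals at this number of measurements.
\end{enumerate}
\end{remark}

\section{An algorithm for phase retrieval using few measurements}\label{sec:alg}

Let $\cA(H)=(\sprod{f_i,Hf_i})_{i=1}^m$ be the PhaseLift operator of the sampled vectors, so that
$\cA(xx^*)=\cM_F(x)$. We use the version of PhaseLift from \cite{CL}. It is a semidefinite program,
and it needs no information about the noise level.

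\begin{algorithm}\label{alg}
Given the vectors $f_i$ and the data $b\in\R^m$:
\begin{enumerate}
\item Find a minimizer $\hat X$ of $\norm{\cA(X)-b}_1$ over all $X\succeq0$.
\item Compute the largest eigenvalue $\mu$ of $\hat X$ and a unit eigenvector $v$.
\item Return $\hat X$ and $\hat x=\sqrt\mu\,v$.
\end{enumerate}
\end{algorithm}

The error $\hat X-xx^*$ may have full rank, whereas regularity concerns matrices of low rank. We
bridge this gap by Gaussian rank reduction, a device known from semidefinite programming
\cite[Ch.~V]{Ba}.

\begin{theorem}\label{th:phaselift}
There are absolute constants $C_0\in\mathbb N$ and $C,c>0$ with the following property. Let $g$ be
$C_0r$-regular and $m\ge CrN$. With probability at least $1-e^{-cm}$, for every $X_0\succeq0$ of
rank at most $r$ and every $e\in\R^m$, Algorithm~\ref{alg} with data $b=\cA(X_0)+e$ returns a matrix
with
\begin{equation}\label{eq:error}
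\norm{\hat X-X_0}_{HS}\le C\,\frac{\norm e_1}m .
\end{equation}
If $X_0=xx^*\ne0$, then also $\min_{c\in\bT}\norm{\hat x-cx}\le C\norm e_1/(m\norm x)$.
\end{theorem}

\begin{proof}
Let $s=(C_0-1)r$. The Hermitian matrices of rank at most $r+s$ are of the form $YY^*-Y'Y'^*$ with
$Y,Y'\in\C^{N\times(r+s)}$. We may therefore assume the conclusion of Lemma~\ref{lem:sampling} for
all of them. We claim that then
\begin{equation}\label{eq:cone}
\frac1m\norm{\cA(H)}_1\ge\frac{3\beta}{128}\norm H_{HS}
\end{equation}
for every Hermitian $H$ with at most $r$ negative eigenvalues.

Let $\norm H_{HS}=1$, and let $H=H_+-H_-$ be the decomposition into positive and negative parts. By
isotropy, $\E_U\sprod{Ug,H_-Ug}=\norm g^2\tr H_-/N\le4\sqrt r$. Put $K=32\sqrt r/\beta$. Markov's
inequality and Lemma~\ref{lem:sampling} show that at most $\beta m/4$ indices satisfy
$\sprod{f_i,H_-f_i}>K$.

Let $z_1,\dots,z_s$ be independent circularly symmetric Gaussian vectors with $\E z_jz_j^*=H_+$, and
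put
$$G=\frac1s\sum_{j=1}^sz_jz_j^*-H_- .$$
This matrix has rank at most $r+s$. The variable $\tr(GH)$ has mean $1$ and variance
$\tr(H_+^4)/s\le1/s$. Hence $\norm G_{HS}\ge1/2$ with probability at least $1-4/s$. In that event, by
regularity and Lemma~\ref{lem:sampling}, the set
$$I_G=\{i:\abs{\sprod{f_i,Gf_i}}>1/8\}$$
has at least $7\beta m/8$ elements. For $s\ge28$ we obtain $\E\abs{I_G}\ge3\beta m/4$.

On the other hand, $\sprod{f_i,Gf_i}$ has mean $\sprod{f_i,Hf_i}$ and variance
$\sprod{f_i,H_+f_i}^2/s$. If $\abs{\sprod{f_i,Hf_i}}\le1/16$ and $\sprod{f_i,H_-f_i}\le K$, then
Chebyshev's inequality gives
$$\bP(i\in I_G)\le256(K+1)^2/s\le\beta/8,$$
provided that the absolute constant $C_0$ is large enough. Therefore
$$\tfrac34\beta m\le\E\abs{I_G}\le\tfrac18\beta m+\tfrac14\beta m
+\#\{i:\abs{\sprod{f_i,Hf_i}}>1/16\},$$
and \eqref{eq:cone} follows.

Applied to $H\succeq0$, \eqref{eq:cone} shows that the objective is coercive, so a minimizer $\hat X$
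exists. Since $X_0$ is feasible, $\norm{\cA(\hat X-X_0)}_1\le2\norm e_1$. The matrix $\hat X-X_0$ has
at most $r$ negative eigenvalues, so \eqref{eq:cone} implies \eqref{eq:error}. Finally,
$\hat x\hat x^*$ is a best approximation of $\hat X$ of rank at most one. Hence
$\norm{\hat x\hat x^*-xx^*}_{HS}\le2\norm{\hat X-xx^*}_{HS}$, and the second inequality in
\eqref{eq:sparse} completes the proof.
\end{proof}

\begin{remark}
By Theorem~\ref{th:regular}, a random generator satisfies the hypothesis of
Theorem~\ref{th:phaselift} with exponentially high probability once $N\ge N_0(C_0r)$. For phase
retrieval, where $r=1$, this threshold is an absolute constant. We have made no attempt to estimate
it, and the value produced by the proof is very large. Our argument does not cover ranks
proportional to $N$, and it does not provide an explicit regular generator.
\end{remark}

\end{document}
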